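\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,mathrsfs,enumitem,hyperref}
\usepackage[left=3cm,right=3cm,top=3.5cm,bottom=3.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\FbL}{\cF^{b}_{L}}
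\newcommand{\leg}[2]{\Bigl(\frac{#1}{#2}\Bigr)}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\rad}{rad}

\begin{document}

\title[$2$-Selmer ranks in Frobenian twist families]{A short proof of the distribution of $2$-Selmer ranks in Frobenian twist families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bartel and Morgan determined the distribution of $2$-Selmer ranks in families of quadratic twists of a principally polarised abelian variety in which the twisting primes split in a given number field. We give a short proof of their theorem in its full generality. The Selmer rank is read off from an alternating form built out of Legendre symbols. These symbols may be replaced by independent coin tosses, and the moments of the resulting model are found by counting Lagrangian subspaces.
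\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Selmer ranks in Frobenian families}
Fix a principally polarised abelian variety $A/\Q$ of dimension $g\geq 1$, all of whose $2$-torsion points are rational. The distribution of the $2$-Selmer ranks of its quadratic twists $A_d$ was found by Heath-Brown \cite{HB94} for the congruent number curve, and by Swinnerton-Dyer \cite{SD08} and Kane \cite{Kan13} for elliptic curves with no rational cyclic $4$-isogeny. Smith \cite{Smi22} proved a far more general result. Bartel and Morgan \cite{BM25} then treated sparse families, cut out by splitting conditions on the primes dividing $d$, and applied this to the Hasse principle for genus $1$ curves and for Kummer varieties. The purpose of this paper is to reach their distribution theorem by a simpler route.

Fix a Galois number field $L$, and a finite set $\Sigma$ of places of $\Q$ that includes $2$, $\infty$, the bad primes of $A$ and the primes ramified in $L$. Given $b=(b_v)_v\in\prod_{v\in\Sigma}\Q_v^\times/\Q_v^{\times2}$, write $\FbL$ for the set of squarefree integers $d$ with image $b$ whose prime factors outside $\Sigma$ all split completely in $L$. Put $\FbL(X)=\{d\in\FbL:|d|<X\}$.

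The $2$-torsion of every quadratic twist is identified with $A[2]$. For a place $v$ and $a\in\Q_v^\times/\Q_v^{\times2}$, let $\sS_{a,v}\subset H^1(\Q_v,A[2])$ be the Kummer image of $A_a(\Q_v)$. Let $\cU_b$ be the group of classes in $H^1(\Q,A[2])$ that are unramified outside $\Sigma$ and restrict into $\sS_{b_v,v}$ at each $v\in\Sigma$. The \emph{systematic subspace} of \cite{BM25} is
\[
\cS_b=\cU_b\cap H^1(L/\Q,A[2]).
\]
The action on $4$-torsion defines a homomorphism $\gamma$ from $G_\Q$ to the additive group $\End A[2]$, by $\gamma(\sigma)(2y)=\sigma y-y$ for $y\in A[4]$. Put $\Gamma=\gamma(G_L)$.

\begin{condition}\label{cond}
The only $\Gamma$-stable subspaces of $A[2]$ are $0$ and $A[2]$, and the only endomorphisms of $A[2]$ that commute with $\Gamma$ are $0$ and $1$.
\end{condition}

For $s\in\Z_{\geq0}$ set
\[
\alpha(s)=\prod_{j\geq1}(1+2^{-j})^{-1}\prod_{j=1}^{s}\frac{2}{2^j-1}.
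\]
The following is \cite[Theorem 1.1]{BM25}, together with a formula for the parity. Its proof is completed in Section \ref{sec:distribution}.

\begin{theorem}\label{thm:main}
Assume Condition \ref{cond}, and suppose that $\FbL$ is non-empty. Put $n_b=\dim\cS_b$, and define $m_b\in\{0,1\}$ by $n_b+m_b\equiv\dim\cU_b\pmod2$. Then every $d\in\FbL$ satisfies $\dim\Sel_2(A_d/\Q)\equiv n_b+m_b\pmod2$, and for each $r\in\Z_{\geq0}$,
\[
\lim_{X\to\infty}\frac{\#\{d\in\FbL(X):\dim\Sel_2(A_d/\Q)=2g+n_b+m_b+2r\}}{\#\FbL(X)}=\alpha(m_b+2r).
\]
\end{theorem}

The proof in \cite{BM25}, on which the generalisation \cite{BM26} also rests, evaluates all moments of $\#\Sel_2(A_d/\Q)$ over $\FbL$ by Heath-Brown's method. For the $r$-th moment, this means dissecting a character sum in $16^{rg}$ variables, and then evaluating a leading constant that involves the places in $\Sigma$, the systematic subspace, and theta groups of endomorphisms of $A^r$. Here only bounded functions are averaged over integers, and moments are taken only in a finite random model, where each main term equals $1$. In particular, we neither need nor recover the moments over $\FbL$ itself. No result of \cite{BM25}, and no earlier theorem on Selmer distributions or parities, is used.

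\subsection{Strategy of proof of Theorem \ref{thm:main}}
There are three steps, which are independent of one another.

In Section \ref{sec:selmer} we express the Selmer rank through the radical of an alternating form. The form depends only on the Frobenius classes of the primes $p_1<\dots<p_n$ outside $\Sigma$ that divide $d$, and on their mutual Legendre symbols. The parity statement and the shift by $2g+n_b$ both come from this description. For elliptic curves, descriptions of this kind go back to Monsky's appendix to \cite{HB94} and to \cite{SD08}. We use the quadratic forms of Poonen and Rains \cite{PR12}, as do the parity theorems of \cite{KMR13,Mor19}.

In Section \ref{sec:analytic} we show that the data attached to $p_{k+1},\dots,p_n$ may be resampled uniformly at random, at a cost of $O(1/\log k)$ in the average of any bounded function. The idea of separating a random model from the analysis is Kane's \cite{Kan13}. Smith \cite[\S6]{Smi17} proved equidistribution of Legendre symbol matrices up to permutation, and Pan and Tian \cite{PT25} used this to pass from a model to natural density. We resample one prime at a time. An averaging of that kind also appears in the recent preprint \cite[\S8]{Lac26}, and we claim no priority for the idea. What keeps our argument short is that the primes larger than the one being resampled contribute only a monotone weight, which partial summation removes.

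In Section \ref{sec:moments} we compute the moments in the model. As in \cite{HB94}, they become sums over maximal isotropic subspaces. From \cite{BM25} we take the ideas of normalising by $2$-torsion and of reducing to $\Gamma$-stable subspaces. The simplification is to work in $A[2]\otimes V$ for a symplectic space $V$ of dimension $2r$. A subspace that is not $\Gamma$-stable gives a Gauss sum of large rank, which is negligible whatever happens at $\Sigma$. The stable ones correspond to the Lagrangian subspaces of $V$, and each contributes $1$ because the form is alternating.

\subsection{Notation}
We write $M=A[2]$. Dimensions and tensor products are over $\F_2$, and $\rad\beta$ is the radical of an alternating form $\beta$. For a field $F$ of characteristic $0$, with absolute Galois group $G_F$, and for $a\in F^\times$, the character of $F(\sqrt a)/F$ is written $\psi_a\colon G_F\to\F_2$. For a positive integer $a$, we write $\omega(a)$ for the number of its prime factors and $P^+(a)$ for the largest one, with $P^+(1)=1$.

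Throughout, $N$ is the product of the primes in $\Sigma$, and $\cP$ is the set of primes outside $\Sigma$ that split completely in $L$. The set of squarefree positive integers with all prime factors in $\cP$ is $\cF$, and $\cF(X)=\{D\in\cF:D<X\}$.

\section{\texorpdfstring{$2$}{2}-Selmer groups and alternating forms}\label{sec:selmer}
In this section we assume that $\FbL$ is non-empty, but we do not assume Condition \ref{cond}.

\subsection{Weil pairings and Selmer conditions}
Let $e\colon M\times M\to\F_2$ and $e_4\colon A[4]\times A[4]\to\mu_4$ be the Weil pairings. They are alternating and non-degenerate, and $e_4(x,y)^2=(-1)^{e(2x,2y)}$. Since $-1$ preserves the polarisation, each twist $A_d$ is principally polarised. The module $A_d[4]$ is $A[4]$ with the same Weil pairing and with the Galois action multiplied by $(-1)^{\psi_d}$. Hence the Kummer class of a point $x\in M\subset A_d(\Q)$ is the homomorphism
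\begin{equation}\label{eq:delta}
\delta_d(x)\colon\sigma\longmapsto\gamma(\sigma)x+\psi_d(\sigma)x.
\end{equation}

For $F=\Q$ or $\Q_v$ we have $H^1(F,M)=\Hom(G_F,M)=(F^\times/F^{\times2})\otimes M$. The local Tate pairing $\langle\ ,\ \rangle_v$ on $H^1(\Q_v,M)$ is the tensor product of the $\F_2$-valued Hilbert symbol with $e$, and is non-degenerate. We use two standard facts, for which see \cite[\S I.3]{Mil06} and \cite[\S4]{PR12}.
\begin{enumerate}[label=\upshape(S\arabic*)]
\item\label{S1} For $n\in\{2,4\}$ and every $v$, the Kummer image of $A_d(\Q_v)$ in $H^1(\Q_v,A_d[n])$ is its own orthogonal complement under the cup product defined by the Weil pairing.
\item\label{S2} If $v\notin\Sigma$ and $v\nmid d$, then $\sS_{d,v}$ is the group of unramified classes.
\end{enumerate}

\subsection{Quadratic forms on local cohomology}
The next lemma is known; see \cite{PR12,Mor19}. We include a proof, using the construction of Morgan and Smith \cite[\S5]{MS21}, which is also the one used in \cite{BM25}. Identify $\F_2$ with $\frac12\Z/\Z$.

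\begin{lemma}\label{lem:quadratic}
There are maps $q_v\colon H^1(\Q_v,M)\to\Q/\Z$, one for each place $v$, such that:
\begin{enumerate}[label=\upshape(\arabic*)]
\item $q_v(\xi+\xi')=q_v(\xi)+q_v(\xi')+\langle\xi,\xi'\rangle_v$ for all $\xi,\xi'$;
\item $\sum_vq_v(\xi)=0$ for all $\xi\in H^1(\Q,M)$;
\item $q_v$ vanishes on $\sS_{d,v}$ for every $d\in\Q^\times$.
\end{enumerate}
\end{lemma}

\begin{proof}
Give $\mu_4\times A[4]$ the group law $(\zeta,x)(\zeta',y)=(\zeta\zeta'e_4(x,y),x+y)$. The commutator of these two elements is $(-1)^{e(2x,2y)}$, and $1\times M$ is a central subgroup. The quotient $\cH$ is a Galois-equivariant central extension of $M$ by $\mu_4$, via $(\zeta,x)\mapsto2x$, with commutator pairing $e$. Let $q_v$ be the connecting map $H^1(\Q_v,M)\to H^2(\Q_v,\mu_4)$ followed by the local invariant.

For any central extension of an abelian group, the connecting map $\partial$ satisfies Zarhin's formula $\partial(\xi+\xi')-\partial\xi-\partial\xi'=-\xi\cup\xi'$, where the cup product is taken with respect to the commutator pairing \cite[Proposition 2.9]{PR11}. This gives (1). Reciprocity for the Brauer group gives (2).

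Since $(1,-x)=(1,x)(1,2x)$, the automorphism $-1$ of $A[4]$ acts trivially on $\cH$. So the construction applied to $A_d$ yields the same $\cH$ with the same Galois action. Any $\xi\in\sS_{d,v}$ equals $2\eta$ for a Kummer cocycle $\eta$ with values in $A_d[4]$. The cochain $\sigma\mapsto(1,\eta(\sigma))$ lifts $\xi$ to $\cH$ and has coboundary $\eta\cup\eta$, whose class vanishes by \ref{S1}. This proves (3).
\end{proof}

\subsection{The symbol of a twist}\label{ssec:symbol}
Let $K_\Sigma=\Q(\sqrt{-1},\sqrt\ell:\ell\mid N)$ be the maximal multiquadratic field unramified outside $\Sigma$. Let $G=\Gal(K_\Sigma/\Q)$, written additively, and let $H\subset G$ be the image of $G_L$. As $A[4]$ is unramified outside $\Sigma$, the map $\gamma$ factors through $G$, and $\Gamma=\gamma(H)$.

For $D\in\cF$, let $h(D)\in H$ be its Artin symbol. By quadratic reciprocity, $h(D)$ and the image of $D$ in $\prod_{v\in\Sigma}\Q_v^\times/\Q_v^{\times2}$ determine each other. All elements of $\FbL$ have the same sign and the same prime factors in $\Sigma$. So there are a divisor $d_0$ of $N$, possibly negative, and an element $h_b\in H$ such that
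\begin{equation}\label{eq:family}
\FbL=\{d_0D:D\in\cF,\ h(D)=h_b\}.
\end{equation}

\begin{definition}
Let $D\in\cF$ have prime factors $p_1<\dots<p_n$. Put $h_i=h(p_i)$, and for $i\neq j$ define $a_{ij}\in\F_2$ by $\bigl(\frac{p_j}{p_i}\bigr)=(-1)^{a_{ij}}$. The \emph{symbol} of $D$ is
\[
\tau(D)=(\tau_1,\dots,\tau_n)\in\Omega_n=\prod_{i=1}^n\bigl(H\times\F_2^{i-1}\bigr),\qquad\text{where }\tau_i=(h_i,a_{i1},\dots,a_{i,i-1}).
\]
We write $\Omega$ for the disjoint union of the $\Omega_n$ over $n\geq0$.
\end{definition}

By quadratic reciprocity, $a_{ij}+a_{ji}$ depends only on $h_i$ and $h_j$. Thus $\tau(D)$ determines all the $a_{ij}$. Every element of $\Omega$ is a symbol. Indeed, the $p_i$ can be chosen in turn by Chebotarev's theorem, because ramification shows that $\Q(\sqrt{p_1},\dots,\sqrt{p_{i-1}})$ is linearly disjoint from $LK_\Sigma$.

\subsection{The Selmer group as a radical}
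Fix $d=d_0p_1\cdots p_n\in\FbL$, and put $S=\Sigma\cup\{p_1,\dots,p_n\}$. Each class in $H^1(\Q,M)$ that is unramified outside $S$ can be written uniquely as
\[
\xi(u,x)=u+\sum_{j=1}^n\psi_{p_j}x_j,\qquad u\in\Hom(G,M),\quad x\in M^n.
\]
Let $\cR$ be the space of pairs $(u,x)$ for which $\xi(u,x)$ restricts into $\sS_{b_v,v}$ at every $v\in\Sigma$, and let $\widetilde K\subset M^n$ be its projection. For our fixed $b$, these two spaces depend only on $h_1,\dots,h_n$. Define $\lambda(u,x)\in M^n$ by
\begin{equation}\label{eq:lambda}
\lambda(u,x)_i=u(h_i)+\gamma(h_i)x_i+\psi_{d_0}(h_i)x_i+\sum_{j\neq i}a_{ij}(x_i+x_j).
\end{equation}
We extend $e$ to $M^n$ by summing over the coordinates.

\begin{proposition}\label{prop:radical}
The following hold.
\begin{enumerate}[label=\upshape(\arabic*)]
\item We have $\Sel_2(A_d/\Q)=\{\xi(u,x):(u,x)\in\cR,\ \lambda(u,x)=0\}$. In particular, its dimension depends only on $\tau(p_1\cdots p_n)$.
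\item Setting $\beta(x,y)=e(\lambda(u,x),y)$, for $(u,x)\in\cR$ and $y\in\widetilde K$, gives a well-defined alternating form on $\widetilde K$.
\item We have $\dim\Sel_2(A_d/\Q)\equiv\dim\cU_b\pmod2$.
\item Suppose that $n\geq1$ and that the $h_i$ generate $H$. Put $K=\{x\in\widetilde K:x_n=0\}$. Then
\[
\dim\Sel_2(A_d/\Q)=2g+n_b+\dim\rad(\beta|_K).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(1). Let $p=p_i$, and let $\chi$ be the unramified quadratic character of $G_{\Q_p}$. By \eqref{eq:delta}, the map $(z,z')\mapsto\delta_d(z)+\chi z'$ identifies $M\oplus M$ with $H^1(\Q_p,M)$. The first summand lies in $\sS_{d,p}$, and so equals it, since $\dim\sS_{d,p}=2g$ by \ref{S1}. The second summand is $\sS_{1,p}$, by \ref{S2}. Lemma \ref{lem:quadratic} therefore gives
\begin{equation}\label{eq:qp}
q_p(z,z')=\langle\delta_d(z),\chi z'\rangle_p=e(z,z').
\end{equation}
By \eqref{eq:delta} again, $\xi(u,x)-\delta_d(x_i)$ is unramified at $p_i$, and its value on Frobenius is $\lambda(u,x)_i$. So the restriction of $\xi(u,x)$ to $\bigoplus_iH^1(\Q_{p_i},M)=M^n\oplus M^n$ is $(x,\lambda(u,x))$. Together with \ref{S2}, this proves (1).

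(2). Let $\Lambda=\{(x,\lambda(u,x)):(u,x)\in\cR\}$. We claim that $\Lambda$ is its own orthogonal complement in $T=M^n\oplus M^n$ under the sum of the Tate pairings. The group $\cV$ of all classes $\xi(u,x)$ has dimension $2g\cdot\#S$. Considering signs and valuations shows that it injects into $\bigoplus_{v\in S}H^1(\Q_v,M)$, which has dimension $4g\cdot\#S$. It is isotropic by Hilbert reciprocity, so $\cV^\perp=\cV$. Put $Z=\bigoplus_{v\in\Sigma}\sS_{b_v,v}$, so that $\Lambda$ is the projection of $\cV\cap(Z\oplus T)$ to $T$. By \ref{S1}, an element of $T$ is orthogonal to $\Lambda$ exactly when it lies in
\[
\bigl(\cV\cap(Z\oplus T)\bigr)^\perp=\cV+Z,
\]
that is, exactly when it lies in $\Lambda$. This proves the claim.

By \eqref{eq:qp}, the pairing of $(x,\lambda)$ with $(x',\lambda')$ in $T$ is $e(x,\lambda')+e(x',\lambda)$. So the claim gives
\begin{equation}\label{eq:perp}
(0,\lambda)\in\Lambda\iff e(\lambda,\widetilde K)=0.
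\end{equation}
Hence $\beta(x,y)$ does not depend on the choice of $u$. For $(u,x)\in\cR$, the class $\xi(u,x)$ lies in $\sS_{d,v}$ at every place $v$ other than the $p_i$. Lemma \ref{lem:quadratic} and \eqref{eq:qp} now give $\beta(x,x)=\sum_iq_{p_i}(\xi(u,x))=0$.

(3). By \eqref{eq:perp}, we have $x\in\rad\beta$ if and only if $(x,0)\in\Lambda$. So $\xi(u,x)\mapsto x$ maps the Selmer group onto $\rad\beta$, with kernel
\[
\cS=\{u\in\cU_b:u(h_i)=0\text{ for all }i\}.
\]
Also by \eqref{eq:perp}, the map $u\mapsto\lambda(u,0)$ identifies $\cU_b/\cS$ with the orthogonal complement of $\widetilde K$ in $M^n$, which has dimension $2gn-\dim\widetilde K$. An alternating form has even rank, so
\[
\dim\Sel_2(A_d/\Q)=\dim\cS+\dim\rad\beta\equiv\dim\cS+\dim\widetilde K\equiv\dim\cU_b\pmod2.
\]

(4). If the $h_i$ generate $H$, then $\cS=\cS_b$. For $z\in M$, the Selmer class $\delta_d(z)$ maps to $(z,\dots,z)$. So the diagonal copy of $M$ lies in $\rad\beta$, and it is a complement to $K$ in $\widetilde K$. Hence $\dim\rad\beta=2g+\dim\rad(\beta|_K)$.
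\end{proof}

\section{Equidistribution of symbols}\label{sec:analytic}
The abelian variety plays no part in this section. Implied constants may depend on $L$ and $\Sigma$.

\subsection{Analytic inputs}
Let $\cQ$ be the set of squarefree integers $q$, of either sign, with $\sqrt q\notin L$. We use four classical estimates.
\begin{enumerate}[label=\upshape(A\arabic*)]
\item\label{A1} For $X>1$ we have $\#\cF(X)\asymp X(\log2X)^{1/[L:\Q]-1}$; see for example \cite[Lemma 2.8]{LM24}.
\item\label{A2} For fixed $n$ and $X\to\infty$, there are $O_n(X(\log\log X)^n/\log X)$ squarefree positive integers below $X$ with at most $n$ prime factors \cite[Lemma A]{HR17}.
\item\label{A3} For $B>0$, $x\geq3$ and $q\in\cQ$ with $|q|\leq(\log x)^B$, we have
\[
\sum_{p\in\cP,\ p\leq x}\leg qp\ll_Bx(\log x)^{-B}.
\]
\item\label{A4} If $y_m$ and $z_n$ are complex numbers of modulus at most $1$, supported on odd squarefree positive integers, then for $P,Q\geq1$ we have
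\[
\sum_{m\leq Q}\sum_{n\leq P}y_mz_n\leg mn\ll PQ\bigl(P^{-1/3}+Q^{-1/3}\bigr).
\]
\end{enumerate}
Estimate \ref{A3} is the Siegel--Walfisz theorem over $L$ \cite{Gol70} for the non-trivial character of $L(\sqrt q)/L$, whose conductor has norm $O(|q|^{[L:\Q]})$. Indeed, this character takes the value $\bigl(\frac qp\bigr)$ at each of the $[L:\Q]$ primes above $p\in\cP$, and $L$ has only $O(\sqrt x)$ other primes of norm at most $x$. Estimate \ref{A4} is \cite[Lemma 15]{FK07} with $\epsilon=1/6$, and rests on work of Heath-Brown \cite{HB95}.

For $X>t\geq2$ we have $\log2X\ll\log(2X/t)\log t$, while for $X\leq t$ the set $\cF(X/t)$ is empty. So \ref{A1} gives
\begin{equation}\label{eq:scaling}
\#\cF(X/t)\ll\frac{\log t}{t}\,\#\cF(X)\qquad\text{for all }X,t\geq2.
\end{equation}

For $q\in\cQ$ and $P\geq3$, define
\[
E(q,P)=\max_I\Bigl|\sum_{p\in I\cap\cP}\leg qp\Bigr|,
\]
where $I$ runs over the subintervals of $(P,2P]$.

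\begin{lemma}\label{lem:average}
For $Q\geq1$ and $P\geq3$ we have $\sum_{q\in\cQ,\,|q|\leq Q}E(q,P)\ll QP(\log P)^{-8}$.
\end{lemma}

\begin{proof}
If $Q\leq(\log P)^{48}$, apply \ref{A3}. Otherwise, cut $(P,2P]$ into $\lceil(\log P)^8\rceil$ intervals $J$ of equal length, so that
\[
E(q,P)\leq\sum_J\Bigl|\sum_{p\in J\cap\cP}\leg qp\Bigr|+O\bigl(P(\log P)^{-8}\bigr).
\]
Write $q=\varepsilon m$ with $\varepsilon\in\{\pm1,\pm2\}$ and $m$ odd and positive. For each $J$ and $\varepsilon$, apply \ref{A4}, with $z_p=\bigl(\frac\varepsilon p\bigr)$ supported on $J\cap\cP$ and with $y_m$ the sign of the inner sum. The sum over $m$ is then $O(QP(\log P)^{-16})$. Summing over $J$ and $\varepsilon$ gives the result.
\end{proof}

\subsection{Resampling the large primes}
Let $f\colon\Omega\to[-1,1]$ be any function. For $\tau\in\Omega_n$ and $k\geq0$, let $f_k(\tau)$ be the average of $f$ over those $\tau'\in\Omega_n$ with $\tau'_i=\tau_i$ for all $i\leq\min(k,n)$.

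\begin{proposition}\label{prop:resample}
Uniformly in $f$, in $k\geq3$ and in $X\geq2$, we have
\[
\sum_{D\in\cF(X)}(f-f_k)(\tau(D))\ll\frac{\#\cF(X)}{\log k}.
\]
\end{proposition}

\begin{proof}
On $\Omega_n$ we have $f-f_k=\sum_{k<i\leq n}(f_i-f_{i-1})$. Given $D=p_1\cdots p_n$ and such an $i$, write $D=apm$ with $a=p_1\cdots p_{i-1}$ and $p=p_i$. Note that $p>k$.

Fix $a$ and $l=\omega(m)$. This fixes $i$, $n$ and $\tau_1,\dots,\tau_{i-1}$. Then $f_i(\tau(D))$ is a function of $\tau_i\in H\times\F_2^{i-1}$ alone, it is bounded by $1$, and its mean over this group is $f_{i-1}(\tau(D))$. So $(f_i-f_{i-1})(\tau(D))$ is a linear combination of the non-trivial characters of the group, with coefficients of modulus at most $1$ that depend only on $a$ and $l$.

Each such character takes at $\tau_i$ the value $\bigl(\frac qp\bigr)$, where $q=q_0q_1$ for some divisor $q_0$ of $N$, of either sign, and some positive divisor $q_1$ of $a$. Distinct characters give distinct $q$. Moreover $q\in\cQ$: either $q_1>1$, so that $\Q(\sqrt q)$ ramifies outside $\Sigma$, or $q_1=1$ and $\psi_{q_0}$ is non-trivial on $H$. The sum in the statement therefore has modulus at most
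\begin{equation}\label{eq:fourier}
\sum_{a\in\cF}\ \sum_{\substack{q\in\cQ\\q\mid Na}}\ \sum_{l\geq0}\ \Biggl|\sum_{\substack{p\in\cP\\p>\max(k,P^+(a))}}\leg qp w_{a,l}(p)\Biggr|,
\end{equation}
where $w_{a,l}(t)$ is the number of $m\in\cF(X/(at))$ with exactly $l$ prime factors, all greater than $t$.

Split the range of $p$ into intervals $(P,2P]$ with $P=2^jk$, $j\geq0$. Only those with $P^+(a)\leq2P$ contribute. The weight $w_{a,l}$ is non-negative and non-increasing, so by partial summation each interval contributes at most $w_{a,l}(P)E(q,P)$ to the innermost sum. We also have $\sum_lw_{a,l}(P)\leq\#\cF(X/(aP))$. By \eqref{eq:scaling}, the quantity \eqref{eq:fourier} is thus
\[
\ll\#\cF(X)\sum_P\frac{\Theta(P)}{P},\qquad\text{where}\quad
\Theta(P)=\sum_{\substack{a\in\cF\\P^+(a)\leq2P}}\frac{\log(aP)}{a}\sum_{\substack{q\in\cQ\\q\mid Na}}E(q,P).
\]
Since $\sum_{j\geq0}(\log(2^jk))^{-2}\ll1/\log k$, it suffices to prove that $\Theta(P)\ll P(\log P)^{-2}$.

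Put $Y=\exp((\log P)^2)$. For $a\leq Y$, write $Na=|q|a'$. By Lemma \ref{lem:average}, applied to dyadic ranges of $|q|$, these terms contribute
\[
\ll\log Y\sum_{a'\leq NY}\frac1{a'}\sum_{\substack{q\in\cQ\\|q|\leq NY}}\frac{E(q,P)}{|q|}\ll(\log Y)^3\frac{P}{(\log P)^8}=\frac{P}{(\log P)^2}.
\]
For $a>Y$ we use the trivial bound $E(q,P)\ll P$ and Rankin's trick. With $\eta=1/\log P$, we have $P\leq a^\eta$ and $\log(aP)\leq a^\eta\log P$. Also $p^{2\eta}\leq\exp(4)$ for $p\leq2P$. So these terms contribute
\[
\ll\log P\sum_{\substack{a\in\cF\\P^+(a)\leq2P}}\frac{2^{\omega(a)}a^{2\eta}}{a}\leq\log P\prod_{p\leq2P}\Bigl(1+\frac{2\exp(4)}{p}\Bigr).
\]
By Mertens' theorem this is $O((\log P)^B)$ for an absolute constant $B$, which is more than enough.
\end{proof}

\begin{corollary}\label{cor:transfer}
Let $f\colon\Omega\to[-1,1]$, and let $\rho$ be a real number. Suppose that for each fixed $k$ we have $\max_{\tau\in\Omega_n}|f_k(\tau)-\rho|\to0$ as $n\to\infty$. Then the average of $f(\tau(D))$ over $D\in\cF(X)$ tends to $\rho$ as $X\to\infty$.
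\end{corollary}

\begin{proof}
By \ref{A1} and \ref{A2}, for each $n$ the proportion of $D\in\cF(X)$ with $\omega(D)\leq n$ tends to $0$. So for each $k$, the average of $f_k(\tau(D))$ tends to $\rho$. Now apply Proposition \ref{prop:resample} and let $k\to\infty$.
\end{proof}

\section{Moments in the random model}\label{sec:moments}
This section contains no arithmetic. We assume Condition \ref{cond} from now on.

\subsection{Setup}\label{ssec:setup}
Fix integers $k,C\geq0$. Let $n>k$ and $t\geq1$, and suppose that we are given:
\begin{itemize}
\item elements $\gamma_1,\dots,\gamma_n$ of $\Gamma$, among which every element of $\Gamma$ occurs at least $t$ times;
\item subspaces $K_0\subset K\subset\{x\in M^n:x_n=0\}$, with $K_0$ of codimension at most $C$ in $M^n$;
\item an alternating form $\beta$ on $K$ such that, for some scalars $R_{ij}\in\F_2$,
\begin{equation}\label{eq:shape}
\beta(x,y)=\sum_ie(\gamma_ix_i,y_i)+\sum_{i,j}R_{ij}\,e(x_j,y_i)\qquad\text{for all }x,y\in K_0.
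\end{equation}
\end{itemize}
For $1\leq j<i\leq n$ with $i>k$, let $c_{ij}\in\F_2$ be independent and uniformly distributed. Define a random alternating form on $K$ by
\[
\beta_c(x,y)=\beta(x,y)+\sum_{j<i,\ i>k}c_{ij}\,e(x_i+x_j,y_i+y_j).
\]

\subsection{Counting Lagrangian subspaces}

\begin{proposition}\label{prop:moments}
For every integer $r\geq1$ we have
\[
\E\bigl[(\#\rad\beta_c)^r\bigr]=\prod_{j=1}^r(1+2^j)+O(2^{-t/2}),
\]
where the implied constant depends only on $g$, $r$, $k$ and $C$.
\end{proposition}

\begin{proof}
Let $(V,J)$ be a symplectic $\F_2$-space with symplectic basis $v_1,v_1',\dots,v_r,v_r'$. For an alternating form $\theta$ on a finite $\F_2$-space $U$, define a quadratic form on $U\otimes V$ by
\[
Q_\theta\Bigl(\sum_{l=1}^r(x_l\otimes v_l+y_l\otimes v_l')\Bigr)=\sum_{l=1}^r\theta(x_l,y_l).
\]
Its polar form is $\theta\otimes J$, and it vanishes on pure tensors. Consequently
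\begin{equation}\label{eq:vanish}
Q_\theta(U\otimes Y)=0\qquad\text{for every isotropic subspace }Y\subset V.
\end{equation}
Summing first over the $y_l$ shows that
\begin{equation}\label{eq:gauss}
(\#\rad\theta)^r=(\#U)^{-r}\sum_{w\in U\otimes V}(-1)^{Q_\theta(w)}.
\end{equation}
The space $M\otimes V$ has dimension $4gr$, and we denote its non-degenerate pairing $e\otimes J$ by a dot. Call a subspace $W\subset M\otimes V$ \emph{maximal isotropic} if $\dim W=2gr$ and $Q_e(W)=0$. In that case $W=W^\perp$.

\emph{Averaging over $c$.}
View $w\in K\otimes V$ as a tuple $(w_1,\dots,w_n)$ of elements of $M\otimes V$, with $w_n=0$. We have $Q_{\beta_c}(w)=Q_\beta(w)+\sum c_{ij}Q_e(w_i+w_j)$. So by \eqref{eq:gauss},
\[
\E\bigl[(\#\rad\beta_c)^r\bigr]=(\#K)^{-r}\sum_{w\in\cW}(-1)^{Q_\beta(w)},
\]
where $\cW$ is the set of $w\in K\otimes V$ with $Q_e(w_i+w_j)=0$ whenever $\max(i,j)>k$. Since $w_n=0$, this condition says that $Q_e(w_j)=0$ for all $j$, and that $w_i\cdot w_j=0$ whenever $\max(i,j)>k$.

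Thus, for $w\in\cW$, the form $Q_e$ vanishes on the span $W$ of $w_{k+1},\dots,w_n$, and $w_1,\dots,w_k$ lie in $W^\perp$. Either $\dim W<2gr$, or $W$ is the unique maximal isotropic subspace with $w\in W^n$. Conversely, $\cW$ contains $W^n\cap(K\otimes V)$ for every maximal isotropic $W$. The number of tuples in $(M\otimes V)^n$ whose last $n-k$ entries span a space of dimension less than $2gr$ is $O(2^{(2gr-1)n})$, whereas $(\#K)^r\geq2^{2grn-rC}$. Therefore
\begin{equation}\label{eq:sumW}
\E\bigl[(\#\rad\beta_c)^r\bigr]=\sum_W\sigma(W)+O(2^{-n}),\qquad
\sigma(W)=(\#K)^{-r}\sum_{w\in W^n\cap(K\otimes V)}(-1)^{Q_\beta(w)},
\end{equation}
where $W$ runs over the $O(1)$ maximal isotropic subspaces. We let $\Gamma$ act on $M\otimes V$ through the first factor.

\emph{Subspaces that are not $\Gamma$-stable.}
Suppose that $\phi W\not\subset W=W^\perp$ for some $\phi\in\Gamma$. Then the bilinear form $(z,z')\mapsto\phi z\cdot z'$ on $W$ is non-zero. As $\phi$ occurs at least $t$ times among the $\gamma_i$, the bilinear form $\sum_i\gamma_iw_i\cdot w_i'$ on $W^n$ has rank at least $t$.

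On $W^n\cap(K_0\otimes V)$ this form agrees with $\beta\otimes J$, by \eqref{eq:shape}, because every term $R_{ij}\,w_j\cdot w_i'$ vanishes there. That subspace has codimension at most $2rC$ in $W^n$. So the polar form of $Q_\beta$ has rank at least $t-4rC$ on it, and hence also on $W^n\cap(K\otimes V)$. If a quadratic form $Q$ on a space $U$ has polar form of rank $\nu$, then squaring the sum shows that $|\sum_{w\in U}(-1)^{Q(w)}|\leq2^{-\nu/2}\#U$. Since $\#W^n=2^{2grn}$, we obtain $\sigma(W)=O(2^{-t/2})$.

\emph{Subspaces that are $\Gamma$-stable.}
By Condition \ref{cond}, $M\otimes V$ is a direct sum of copies of the simple $\Gamma$-module $M$. So a stable subspace is a sum of images of $\Gamma$-equivariant maps $M\to M\otimes V$. By the same condition, each such map has the form $x\mapsto x\otimes v$. The stable subspaces are therefore the $M\otimes Y$ for subspaces $Y\subset V$.

If $M\otimes Y$ is maximal isotropic, then $\dim Y=r$ and $J$ vanishes on $Y$, that is, $Y$ is Lagrangian. The converse holds by \eqref{eq:vanish}. For such $W=M\otimes Y$ we have
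\[
W^n\cap(K\otimes V)=(M^n\otimes Y)\cap(K\otimes V)=K\otimes Y.
\]
This space has $(\#K)^r$ elements, and $Q_\beta$ vanishes on it by \eqref{eq:vanish}. So $\sigma(W)=1$.

The number of Lagrangian subspaces of $V$ is $\prod_{j=1}^r(1+2^j)$, and $n\geq t$. The result now follows from \eqref{eq:sumW}.
\end{proof}

\subsection{From moments to probabilities}
It was shown in \cite{HB94}, see also \cite{Kan13}, that these moments and the parity determine the distribution. We include a short proof.

\begin{corollary}\label{cor:model}
Fix $k$, $C$ and $s\geq0$. As $t\to\infty$, the probability that $\dim\rad\beta_c=s$ tends to $\alpha(s)$, uniformly over all data as in Section \ref{ssec:setup} with $\dim K\equiv s\pmod2$.
\end{corollary}

\begin{proof}
Let $I$ be the set of non-negative integers congruent to $s$ modulo $2$, so that $\dim\rad\beta_c\in I$. Put $\mu_r=\prod_{j=1}^r(1+2^j)$ for $r\geq0$. Take any sequence of data with $t\to\infty$. After passing to a subsequence, we may assume that for each $i\in I$ the probability that $\dim\rad\beta_c=i$ has a limit $\pi(i)$. It suffices to show that $\pi(s)=\alpha(s)$. By Proposition \ref{prop:moments}, these probabilities are $O_r(2^{-(r+1)i})$ for every $r$. So dominated convergence gives
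\begin{equation}\label{eq:mom}
\sum_{i\in I}\pi(i)2^{ri}=\mu_r\qquad\text{for all }r\geq0.
\end{equation}

These equations have at most one non-negative solution. Indeed, consider the entire function $F(z)=\prod_{i\in I\setminus\{s\}}(1-2^{-i}z)=\sum_rF_rz^r$. Its coefficients satisfy
\[
|F_r|\leq\sum_{0\leq i_1<\dots<i_r}4^{-(i_1+\dots+i_r)}\ll2^{-r(r-1)},
\]
while $\mu_r\ll2^{r(r+1)/2}$. We may therefore interchange summations to get $\pi(s)F(2^s)=\sum_{i\in I}\pi(i)F(2^i)=\sum_rF_r\mu_r$, and $F(2^s)\neq0$.

It remains to check that $\alpha$ satisfies \eqref{eq:mom}. Let $\Phi(z)=\prod_{j\geq1}(1+2^{-j}z)$. The identity $\Phi(2z)=(1+z)\Phi(z)$ shows that the coefficient of $z^i$ in $\Phi$ is $\prod_{j=1}^i(2^j-1)^{-1}$, so $\sum_{i\geq0}\alpha(i)z^i=\Phi(2z)/\Phi(1)$. As $\Phi(2^{r+1})=2\mu_r\Phi(1)$ and $\Phi(-2^{r+1})=0$, we find
\[
\sum_{i\in I}\alpha(i)2^{ri}=\frac{\Phi(2^{r+1})+(-1)^s\Phi(-2^{r+1})}{2\Phi(1)}=\mu_r.\qedhere
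\]
\end{proof}

\section{Distribution of Selmer ranks}\label{sec:distribution}
We now combine the three steps.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The parity statement is Proposition \ref{prop:radical}(3). Put $s=m_b+2r$. Let $f'$ be the indicator function of the set of $\tau\in\Omega$ with $\sum_ih_i=h_b$. Let $f$ be the indicator function of those $\tau$ in this set for which
\[
\dim\Sel_2(A_{d_0D}/\Q)=2g+n_b+s\qquad\text{when }\tau(D)=\tau.
\]
This is well defined by Proposition \ref{prop:radical}(1), since every $\tau$ is a symbol. By \eqref{eq:family}, the quotient in the theorem is the ratio of the averages of $f(\tau(D))$ and $f'(\tau(D))$ over $D\in\cF(X/|d_0|)$. For $n>k$ we have $f'_k=1/\#H$ on $\Omega_n$. So by Corollary \ref{cor:transfer}, it suffices to show for each fixed $k$ that $f_k\to\alpha(s)/\#H$ uniformly on $\Omega_n$ as $n\to\infty$.

Fix $\tau_1,\dots,\tau_k$, and first choose $h_{k+1},\dots,h_n\in H$ uniformly at random. The probability that $\sum_ih_i=h_b$ is $1/\#H$. By the weak law of large numbers, with probability $1-o(1)$ every element of $H$ occurs at least $t=n/(2\#H)$ times among the $h_i$. Fix $h_1,\dots,h_n$ with both properties. They generate $H$, and they determine the space $K$ of Proposition \ref{prop:radical}(4). Every element of $\Gamma$ occurs at least $t$ times among the $\gamma_i=\gamma(h_i)$.

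It remains to choose the $a_{ij}$ with $j<i$ and $i>k$. Let $\beta$ be the alternating form on $K$ that Proposition \ref{prop:radical} attaches to the symbol in which all of these are $0$. Changing one such $a_{ij}$ also changes $a_{ji}$, so by \eqref{eq:lambda} it adds $e(x_i+x_j,y_i+y_j)$ to the form. Hence the form attached to a general choice is $\beta_c$, with $c_{ij}=a_{ij}$.

Let $K_0=\{x\in K:(0,x)\in\cR\}$. Its codimension in $M^n$ is at most
\[
C=2g+\sum_{v\in\Sigma}\dim H^1(\Q_v,M),
\]
and taking $u=0$ in \eqref{eq:lambda} shows that $\beta$ has the shape \eqref{eq:shape} on $K_0$. We are thus in the situation of Section \ref{ssec:setup}. By parts (3) and (4) of Proposition \ref{prop:radical}, we have $\dim K\equiv\dim\rad\beta\equiv m_b\equiv s\pmod2$, and $f(\tau)=1$ exactly when $\dim\rad\beta_c=s$. By Corollary \ref{cor:model}, this has probability $\alpha(s)+o(1)$, uniformly in the choices made. Therefore $f_k=\alpha(s)/\#H+o(1)$ uniformly on $\Omega_n$, as required.
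\end{proof}

\end{document}
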